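\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Col}{\mathrm{Col}(\omega,{<}\kappa)}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{Ultrafilters without non-meager $P$-filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Relative to an inaccessible cardinal, it is consistent with ZF+DC that there is a non-principal ultrafilter on $\omega$ and that every $P$-filter is meager.
\end{abstract}

\maketitle

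\section{Introduction}

{\it Unless we say otherwise, filters are proper filters on $\omega$ that contain the cofinite sets. ``Almost all'' means ``all but finitely many''.}

We write $A\subset^*B$ when $A\setminus B$ is finite. A \emph{pseudo-intersection} of a family is a set $A$ such that $A\subset^*B$ for every member $B$. A filter $\F$ is a \emph{$P$-filter} if each of its countable subfamilies has a pseudo-intersection in $\F$, and a \emph{$P$-point} if it is also an ultrafilter. Baire category in $\mathcal{P}(\omega)$ refers to the topology of the Cantor set. Ultrafilters are non-meager, so non-meager $P$-filters are a weak substitute for $P$-points. Several topological characterizations of them are collected in \cite{kmz}.

The following problem goes back to Just, Mathias, Prikry and Simon \cite{jmps}.

\begin{ques}\label{qzfc}
Does ZFC prove that there is a non-meager $P$-filter?
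\end{ques}

The two main facts known about it point in opposite directions.

\begin{thm}[Shelah, see \cite{wimmers}]
It is consistent with ZFC that there are no $P$-points.
\end{thm}

\begin{thm}[see \cite{jmps} and {\cite[4.4.C]{bart}}]\label{known}
In ZFC, there is a non-meager $P$-filter if $\mathfrak{t}=\mathfrak{b}$, if $\mathfrak{b}<\mathfrak{d}$, or if $\mathrm{cof}([\mathfrak{d}]^\omega)=\mathfrak{d}$.
\end{thm}

By Theorem \ref{known}, non-meager $P$-filters exist in the usual models without $P$-points, and a negative answer to Question \ref{qzfc} would need large cardinals.

A positive answer would have to use some choice. In Solovay's model \cite{solovay}, which satisfies the Axiom of Dependent Choices (DC), every filter is meager. That model says nothing about the $P$-property, however, since it has no non-meager filters of any kind. The problem has content once a non-meager filter is available, and the standard assumption that provides one is the existence of an ultrafilter.

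\begin{ques}\label{qzf}
In ZF+DC, does the existence of a non-principal ultrafilter on $\omega$ imply the existence of a non-meager $P$-filter?
\end{ques}

The familiar ways of adding an ultrafilter to Solovay's model do not decide this. The ultrafilter added by $\mathcal{P}(\omega)/\mathrm{Fin}$ is selective (see \cite{dt}). The one added by $\mathcal{P}(\omega\times\omega)/\mathrm{Fin}\otimes\mathrm{Fin}$ is not a $P$-point, but it projects onto a selective ultrafilter \cite{bdr}. For the general theory of such extensions see \cite{lz}, and for recent models of DC with many ultrafilters see \cite{kz} and \cite{zapletal}. We know of no earlier model of ZF+DC that has a non-meager filter and no non-meager $P$-filter.

In this note we answer Question \ref{qzf} in the negative. In our model the $P$-property fails in a strong way. Call a sequence $\seq{A_k:k<\omega}$ of members of $\F$ a \emph{Fubini sequence} for $\F$ if the complement of each of its pseudo-intersections belongs to $\F$. The name comes from the Fubini square of the cofinite filter, for which the sets $(\omega\setminus k)\times\omega$ form such a sequence. A filter with a Fubini sequence is not a $P$-filter, and it cannot even be extended to one.

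\begin{thm}\label{main}
If ZFC is consistent with an inaccessible cardinal, then so is the conjunction of ZF+DC and the following two statements.
\begin{itemize}
\item[(a)] There is a non-principal ultrafilter on $\omega$.
\item[(b)] Every non-meager filter has a Fubini sequence. In particular, every $P$-filter is meager.
\end{itemize}
\end{thm}

The same argument shows that, even with choice, there need not be a definable way of turning an ultrafilter into a non-meager $P$-filter.

\begin{thm}\label{definable}
If ZFC is consistent with an inaccessible cardinal, then ZFC is consistent with the existence of a non-principal ultrafilter $\U$ such that no non-meager $P$-filter is definable from $\U$, reals and ordinals.
\end{thm}

We do not answer Question \ref{qzfc}. In fact, Theorem \ref{main} as stated cannot be transferred to ZFC.

\begin{propo}
In ZFC there is a non-meager filter with no Fubini sequence.
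\end{propo}
\begin{proof}
By \cite{rzz} there is a non-meager filter $\F$ with the Menger property. Let $\{A_k:k<\omega\}\subset\F$. Menger filters are $P^+$ (see \cite[Section 2]{mrz}), so there are finite sets $K_n\subset A_0\cap\ldots\cap A_n$ whose union meets every member of $\F$. This union is a pseudo-intersection of the $A_k$ whose complement is not in $\F$.
\end{proof}

We force over Solovay's model with iterated limits along the cofinite filter, which are the filters studied by Grimeisen \cite{grimeisen} and Kat\v etov \cite{katetov}. The proof uses three ideas from elsewhere. An ultrafilter of an inner model makes mutually generic conditions compatible, as in the balanced forcing of Larson and Zapletal \cite{lz}. A generic object is built in alternation with a given set, as in Mostowski's construction of Cohen reals that cannot be amalgamated \cite{mostowski}. Finally, the $P$-property is refuted by forcing into the filter a set almost disjoint from a given pseudo-intersection, as in \cite{wimmers} and \cite{cg}. The main point is to make the second step produce a condition that is compatible with a prescribed one, although the two are not mutually generic.

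The next two questions lie between Theorem \ref{main} and the corresponding problems in ZFC.

\begin{ques}
Is it consistent with ZF+DC and the Boolean Prime Ideal Theorem that every $P$-filter is meager?
\end{ques}

\begin{ques}
Can a model of ZF+DC have a non-principal ultrafilter, no non-meager $P$-filters and no rapid filters?
\end{ques}

\section{Proof of Theorems \ref{main} and \ref{definable}}

We argue in ZFC throughout, and pass to an inner model only in the last proof.

The class of \emph{terms} is the smallest class that contains the natural numbers and contains every $\omega$-sequence $\seq{p_n}$ of terms. Terms are hereditarily countable sets, and inductions on terms are inductions on rank. Each term $p$ determines a proper, possibly principal, filter $\F(p)$:
$$
\F(m)=\{A\subset\omega:m\in A\},\qquad
\F(\seq{p_n})=\{A\subset\omega:A\in\F(p_n)\textrm{ for almost all }n\}.
$$

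Let $\X$ be a family of infinite subsets of $\omega$. By recursion on $q$, we declare that $q\preceq_\X p$ if one of the following holds.
\begin{itemize}
\item[(0)] $q=p$ is a natural number.
\item[(1)] $q=\seq{q_i}$ and $q_i\preceq_\X p$ for almost all $i$.
\item[(2)] $q=\seq{q_i}$, $p=\seq{p_n}$, and there is a strictly increasing $f:\omega\to\omega$ with range in $\X$ such that $q_i\preceq_\X p_{f(i)}$ for almost all $i$.
\end{itemize}
This relation grows with $\X$. We write $\preceq$ when $\X=[\omega]^\omega$. Clause (2) thins out a limit that is already present in $p$, whereas clause (1) introduces a new one. We call $\X$ \emph{hereditary} if it contains all infinite subsets of its members.

\begin{lemma}\label{basic}
Let $p,q,r$ be terms.
\begin{itemize}
\item[(a)] For every $X\in[\omega]^\omega$ there is a term $p'\preceq_{\{X\}}p$.
\item[(b)] If $q\preceq_\X p$, then $q\preceq_\Y p$ for some countable $\Y\subset\X$.
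\item[(c)] If $\X$ is hereditary and $r\preceq q\preceq_\X p$, then $r\preceq_\X p$. Moreover, $\preceq$ is a preorder.
\item[(d)] If $q\preceq p$, then $\F(p)\subset\F(q)$.
\item[(e)] For every $A\subset\omega$ there is $p'\preceq p$ such that $\F(p')$ contains $A$ or $\omega\setminus A$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), put $m'=m$ for numbers and $\seq{p_n}'=\seq{p'_{f(i)}:i<\omega}$, where $f$ is the increasing enumeration of $X$. Items (b) and (d) follow by induction on $q$.

We prove (c) by induction on $r$. If $r$ is a number, then $r=q=p$. If $r\preceq q$ holds by (1), then almost all $r_i$ satisfy $r_i\preceq_\X p$ by the induction hypothesis, and (1) applies. Now let $r\preceq q$ hold by (2), with witness $f$. If $q\preceq_\X p$ holds by (1), then $r_i\preceq q_{f(i)}\preceq_\X p$ for almost all $i$, and again (1) applies. If it holds by (2), with witness $g$, then $r_i\preceq_\X p_{g(f(i))}$ for almost all $i$. The range of $g\circ f$ is in $\X$, so (2) applies. In particular, $\preceq$ is transitive. Reflexivity follows by induction from (0) and (2).

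Item (e) is clear for numbers. If $p=\seq{p_n}$, choose $p'_n\preceq p_n$ as in (e) for each $n$. Let $p'$ be an infinite subsequence of $\seq{p'_n}$ on which the same alternative holds.
\end{proof}

The next lemma reduces compatibility of terms to intersections of sets of integers.

\begin{lemma}\label{amalgam}
Let $q\preceq_\X p$ and $r\preceq_\Y p$. Suppose that every member of
$$
\Z=\{X\cap Y:X\in\X,\ Y\in\Y\}
$$
is infinite. Then there is a term $s$ such that $s\preceq q$, $s\preceq r$ and $s\preceq_\Z p$.
\end{lemma}
\begin{proof}
We use induction on the pair of ranks of $q$ and $r$, ordered lexicographically, for all $p$ simultaneously. When we define a sequence, finitely many of its entries may be chosen arbitrarily.

Suppose that $q\preceq_\X p$ holds by (1). For almost all $i$, the induction hypothesis gives $s_i$ with $s_i\preceq q_i$, $s_i\preceq r$ and $s_i\preceq_\Z p$. Let $s=\seq{s_i}$. Then $s\preceq q$ by (2), while $s\preceq r$ and $s\preceq_\Z p$ by (1). The case in which $r\preceq_\Y p$ holds by (1) is symmetric.

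Assume that neither relation holds by (1). If $p$ is a number, then $q=r=p$ and we take $s=p$. Otherwise both relations hold by (2), with witnesses $f$ and $g$. The intersection of the ranges of $f$ and $g$ belongs to $\Z$. Let $e$ be its increasing enumeration, and write $e(k)=f(i_k)=g(j_k)$. For almost all $k$ there is $s_k$ with $s_k\preceq q_{i_k}$, $s_k\preceq r_{j_k}$ and $s_k\preceq_\Z p_{e(k)}$. Then $s=\seq{s_k}$ satisfies all three requirements by (2).
\end{proof}

Let $\PP$ be the set of all terms $p\preceq\seq{n:n<\omega}$, preordered by $\preceq$.

\begin{lemma}\label{ultra}
The forcing $\PP$ is $\sigma$-closed. If $\Gamma\subset\PP$ is generic, then $\U_\Gamma=\bigcup\{\F(p):p\in\Gamma\}$ is a non-principal ultrafilter in the extension.
\end{lemma}
\begin{proof}
If $\seq{p_k}$ is a decreasing sequence in $\PP$, then the term $\seq{p_k}$ itself is a lower bound, by (1). So $\PP$ adds no reals. Since $\F(\seq{n:n<\omega})$ is the cofinite filter, the second assertion follows from Lemma \ref{basic}(d) and (e).
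\end{proof}

From now on $\kappa$ is inaccessible in $V$, the filter $G\subset\Col$ is generic over $V$, and we work in $V[G]$. A \emph{small extension} of $V$ is a model $V[K]$, where $K\in V[G]$ is generic over $V$ for a poset of size less than $\kappa$. We need the following standard facts.

\begin{lemma}[\cite{solovay}, {\cite[Chapter 26]{jech}}]\label{levy}
\leavevmode
\begin{itemize}
\item[(a)] Every hereditarily countable set belongs to a small extension of $V$.
\item[(b)] Let $M$ be a small extension of $V$. Then $\kappa$ is inaccessible in $M$, and $V[G]$ is a $\Col$-generic extension of $M$. Hence the present lemma also holds with $M$ in place of $V$. If $x\in M$ has size less than $\kappa$ in $M$, then $\mathcal{P}(x)\cap M$ is countable.
\item[(c)] A formula with parameters in a small extension $M$ holds in $V[G]$ if and only if, in $M$, it is forced by the trivial condition of $\Col$.
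\item[(d)] $L(\R)$ satisfies ZF+DC.
\end{itemize}
\end{lemma}

The next four lemmas do not mention terms. For them we fix a small extension $M$, a set $U\in M$ that is a non-principal ultrafilter in $M$, and a poset $\QQ\in M$ of size less than $\kappa$ in $M$. We also fix $\QQ$-names $\dot a$ and $\seq{\dot X_j:j<\omega}$ in $M$ for subsets of $\omega$, and we assume that $\QQ$ forces the following over $M$.
\begin{itemize}
\item[(A)] Each $\dot X_j$ is an infinite pseudo-intersection of $U$.
\item[(B)] For every $g\in\omega^\omega\cap M$ there are infinitely many $n$ with $[n,g(n))\subset\dot a$.
\end{itemize}
In these four lemmas, ``forces'' refers to forcing with $\QQ$ over $M$.

\begin{lemma}\label{wait}
Let $h\in\QQ$.
\begin{itemize}
\item[(a)] There is $m(h)<\omega$ such that, for every $N$, some extension of $h$ forces $[m(h),N)\subset\dot a$.
\item[(b)] For every $j$, the set $Y(h,j)$ of all $n$ such that some extension of $h$ forces $n\in\dot X_j$ belongs to $U$.
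\end{itemize}
\end{lemma}
\begin{proof}
If (a) fails, then there is $g\in\omega^\omega\cap M$ such that $h$ forces $[n,g(n))\not\subset\dot a$ for every $n$. This contradicts (B). For (b), note that $Y(h,j)\in M$ and that $h$ forces $\dot X_j\subset Y(h,j)$. By (A), the complement of $Y(h,j)$ is not in $U$.
\end{proof}

Fix the numbers $m(h)$. Thus a condition can put an arbitrarily long interval into $\dot a$, starting at $m(h)$. If we then extend it further, the next such interval may start much later. The following lemma bounds this delay.

\begin{lemma}\label{windows}
There are functions $\varphi,\nu:\omega\to\omega$, with $\varphi(N)>N$ and $\nu(N)\geq N$ for all $N$, that have the following properties.
\begin{itemize}
\item[(a)] If $A\in U$, then $\nu(N)\in A$ for almost all $N$.
\item[(b)] Let $h\in\QQ$, let $j<\omega$ and let $D\in M$ be dense in $\QQ$. For almost all $N$ there is $h'\leq h$ in $D$ such that $m(h')\leq\varphi(N)$ and
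$$
h'\Vdash [m(h),N)\subset\dot a\ \textrm{ and }\ \nu(N)\in\dot X_j.
$$
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{levy}(b), we may enumerate $U$ as $\{A_i:i<\omega\}$ and the triples in (b) as $\{(h_i,j_i,D_i):i<\omega\}$. Fix $N$. For each $i<N$, choose $h_i^N\leq h_i$ that forces $[m(h_i),N)\subset\dot a$. By Lemma \ref{wait}(b) we can pick
$$
\nu(N)\in\bigcap_{i<N}\big(A_i\cap Y(h_i^N,j_i)\big),\qquad\nu(N)\geq N.
$$
For each $i<N$, extend $h_i^N$ to a condition $h'_i\in D_i$ that forces $\nu(N)\in\dot X_{j_i}$. Let $\varphi(N)$ exceed $N$ and all the numbers $m(h'_i)$ for $i<N$.
\end{proof}

Fix $\varphi$ and $\nu$. Say that $N$ is a \emph{window} of a set $a\subset\omega$ if $[N,\varphi(N))\subset a$, and let
$$
Z(a)=\{\nu(N):N\textrm{ is a window of }a\}.
$$
If $a$ has infinitely many windows, then $Z(a)$ is an infinite pseudo-intersection of $U$. For an $M$-generic filter $H\subset\QQ$, we write $a^H$ and $X_j^H$ for the interpretations of $\dot a$ and $\dot X_j$.

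We now produce two kinds of generic filters. Those of the first kind are mutually generic.

\begin{lemma}\label{first}
There are $M$-generic filters $H_k\subset\QQ$, for $k<\omega$, such that
$$
Z(a^{H_k})\cap X_{j_0}^{H_0}\cap\ldots\cap X_{j_{k-1}}^{H_{k-1}}
$$
is infinite for all $k$ and all $j_0,\ldots,j_{k-1}<\omega$.
\end{lemma}
\begin{proof}
Let $M'$ be a small extension of $M$ that contains $\varphi$ and $\nu$. Let $\seq{H_k:k<\omega}$ be generic over $M'$ for the finite support product of countably many copies of $\QQ$. Given $h\in\QQ$ and $N\geq m(h)$, some extension of $h$ forces that $N$ is a window of $\dot a$. By genericity, each $a^{H_k}$ has infinitely many windows.

Fix $k$ and $j_0,\ldots,j_{k-1}$. For $l\leq k$ let $B_l=Z(a^{H_k})\cap\bigcap_{i<l}X_{j_i}^{H_i}$. We know that $B_0$ is infinite. Suppose that $l<k$ and that $B_l$ is infinite. Then $B_l$ is an infinite pseudo-intersection of $U$, so it has infinite intersection with $Y(h,j_l)$ for every $h\in\QQ$. Hence, for every $n_0$, the conditions that force some $n\in B_l\setminus n_0$ into $\dot X_{j_l}$ form a dense set. These dense sets belong to $M'[H_k,H_0,\ldots,H_{l-1}]$, and $H_l$ is generic over this model. Therefore $B_{l+1}$ is infinite.
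\end{proof}

A filter of the second kind is built inside the windows of given sets.

\begin{lemma}\label{second}
Let $a_k\subset\omega$ for $k<\omega$, and let $c\subset\omega$ have finite intersection with every $a_k$. Let $\Y$ be a non-empty countable family of infinite sets, each of them contained in some $Z(a_k)$. Then there is an $M$-generic filter $H\subset\QQ$ such that
\begin{itemize}
\item[(i)] $c\subset^*a^H$, and
\item[(ii)] $X_j^H\cap Y$ is infinite for all $j<\omega$ and all $Y\in\Y$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\{D_l:l<\omega\}$ list the dense subsets of $\QQ$ that belong to $M$. Let $\{(j_l,Y_l):l<\omega\}$ list $\omega\times\Y$, with every pair occurring infinitely often. We define a decreasing sequence of conditions $h_l$ and numbers $N_l\geq l$. The condition $h_0$ is arbitrary.

Suppose that $h_l$ is given, and choose $k$ with $Y_l\subset Z(a_k)$. Since $Y_l$ is infinite, $a_k$ has infinitely many windows $N$ with $\nu(N)\in Y_l$. Almost all of them satisfy $[N,\varphi(N))\cap c=\emptyset$, because $a_k\cap c$ is finite. So by Lemma \ref{windows}(b) there are $N_l\geq l$ and $h_{l+1}\leq h_l$ in $D_l$ such that
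\begin{itemize}
\item[$(\alpha)$] $h_{l+1}$ forces $[m(h_l),N_l)\subset\dot a$,
\item[$(\beta)$] $[N_l,\varphi(N_l))\cap c=\emptyset$,
\item[$(\gamma)$] $m(h_{l+1})\leq\varphi(N_l)$,
\item[$(\delta)$] $\nu(N_l)\in Y_l$, and $h_{l+1}$ forces $\nu(N_l)\in\dot X_{j_l}$.
\end{itemize}

The filter $H$ generated by the $h_l$ is $M$-generic. Since $\nu(N_l)\geq l$, condition $(\delta)$ gives (ii). For (i), take $n\in c$ with $n\geq m(h_0)$, and let $l$ be least such that $n<\varphi(N_l)$. By $(\gamma)$ and the minimality of $l$, we have $n\geq m(h_l)$. By $(\beta)$, we have $n<N_l$. So $n\in a^H$ by $(\alpha)$.
\end{proof}

We return to the forcing $\PP$, as computed in $V[G]$. Both theorems will follow from the next proposition.

\begin{propo}\label{key}
Let $\Gamma\subset\PP$ be generic over $V[G]$. In $V[G][\Gamma]$, every non-meager filter that is definable from $\Gamma$, reals and ordinals has a Fubini sequence.
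\end{propo}
\begin{proof}
It is convenient to use the dual ideal, which is also non-meager. Since $\PP$ adds no reals, the parameters of the definition other than $\Gamma$ belong to $V[G]$. Fix a definition, let $\dot\I$ name the set that it defines, and let $p\in\PP$ force that $\dot\I$ is the dual ideal of a non-meager filter. It is enough to find $s\preceq p$ and sets $a_k\subset\omega$ such that $s$ forces:
\begin{equation*}\tag{$*$}
\parbox{0.8\textwidth}{every $a_k$ belongs to $\dot\I$, and so does every set that has finite intersection with each $a_k$.}
\end{equation*}
The complements of the $a_k$ then form a Fubini sequence.

Let $M$ be a small extension of $V$ that contains $p$ and the real parameters of the definition. Let $U$ be a non-principal ultrafilter of $M$. Let $S$ be the set of all triples $(a,q,\seq{X_j:j<\omega})$ such that
\begin{itemize}
\item each $X_j$ is an infinite pseudo-intersection of $U$,
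\item $q\preceq_{\{X_j:j<\omega\}}p$, and
\item $q\Vdash_\PP a\in\dot\I$.
\end{itemize}
The set $S$ is definable in $V[G]$ from parameters in $M$.

\smallskip
\emph{Step 1: the poset $\QQ$.} As $M$ has only countably many reals, there is an infinite pseudo-intersection $X$ of $U$. There is also a function $f$, with $f(n)>n$ for all $n$, that eventually dominates every member of $\omega^\omega\cap M$. Take $p'\preceq_{\{X\}}p$ by Lemma \ref{basic}(a).

The subsets of $\omega$ that contain infinitely many intervals $[n,f(n))$ form a dense $G_\delta$ set, so $p'$ forces that one of them is in $\dot\I$. Hence there are such a set $a$ and a condition $q\preceq p'$ that forces $a\in\dot\I$. By Lemma \ref{basic}(c), we have $q\preceq_{[X]^\omega}p$. By Lemma \ref{basic}(b), there are infinite sets $X_j\subset X$ such that $(a,q,\seq{X_j})\in S$.

This triple is hereditarily countable, so it belongs to an extension $M[K]$ by a poset $\QQ\in M$ of size less than $\kappa$. Choose names $\dot a$, $\dot q$ and $\seq{\dot X_j}$ for it. By Lemma \ref{levy}(c), its membership in $S$ is expressed by a statement of $M[K]$. Some condition in $K$ forces this statement together with (A) and (B). Restrict $\QQ$ to the conditions below that one. Then (A) and (B) hold for $\QQ$, and a second application of Lemma \ref{levy}(c) gives
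\begin{equation*}\tag{$**$}
(a^H,q^H,\seq{X_j^H})\in S\ \textrm{ for every $M$-generic filter $H\subset\QQ$ in $V[G]$.}
\end{equation*}
Here $q^H$ is the interpretation of $\dot q$. We may now use Lemmas \ref{wait}--\ref{second} and their notation.

\smallskip
\emph{Step 2: the condition $s$.} Let $H_k$ be given by Lemma \ref{first}, and put $a_k=a^{H_k}$ and $q_k=q^{H_k}$. Let $\Z$ be the family of all infinite sets that are contained in some $Z(a_k)$. This family is hereditary.

Fix $k$. By Lemma \ref{basic}(a), there is a term that is $\preceq_{\{Z(a_k)\}}p$. Starting with this term, apply Lemma \ref{amalgam} successively to $q_0,\ldots,q_{k-1}$. The intersections that arise are infinite by Lemma \ref{first}, and all of them are subsets of $Z(a_k)$. We obtain a term $s_k$ such that
$$
s_k\preceq_\Z p\qquad\textrm{and}\qquad s_k\preceq q_l\ \textrm{ for all }l<k.
$$
Let $s=\seq{s_k:k<\omega}$. By clause (1), we have $s\preceq_\Z p$ and $s\preceq q_l$ for every $l$. In particular $s\in\PP$, and by $(**)$ the condition $s$ forces that every $a_l$ is in $\dot\I$.

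\smallskip
\emph{Step 3: $s$ forces $(*)$.} Let $c\subset\omega$ have finite intersection with every $a_k$, and let $r\preceq s$. Since $\PP$ adds no reals, it only remains to find an extension of $r$ that forces $c\in\dot\I$.

By Lemma \ref{basic}(c), we have $r\preceq_\Z p$. By Lemma \ref{basic}(b), there is a non-empty countable $\Y\subset\Z$ with $r\preceq_\Y p$. Let $H$ be given by Lemma \ref{second} for $c$ and $\Y$. By $(**)$,
$$
q^H\preceq_{\{X_j^H:j<\omega\}}p\qquad\textrm{and}\qquad q^H\Vdash_\PP a^H\in\dot\I.
$$
Every $X_j^H$ has infinite intersection with every member of $\Y$, so Lemma \ref{amalgam} gives a common extension of $q^H$ and $r$. Since $c\subset^*a^H$, this extension forces $c\in\dot\I$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{main} and \ref{definable}}]
Let $\Gamma\subset\PP$ be generic over $V[G]$. The ultrafilter $\U_\Gamma$ of Lemma \ref{ultra} is definable from $\Gamma$, and a $P$-filter has no Fubini sequence. So by Proposition \ref{key}, the model $V[G][\Gamma]$ witnesses Theorem \ref{definable}.

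For Theorem \ref{main}, let $L(\R)$ be computed in $V[G]$, and let $W=L(\R)[\Gamma]$. The model $L(\R)$ contains all hereditarily countable sets. It therefore computes $\PP$ correctly and sees that $\PP$ is $\sigma$-closed. Since $\sigma$-closed forcing preserves DC, Lemma \ref{levy}(d) shows that $W$ satisfies ZF+DC. Also $\U_\Gamma\in W$, which proves (a).

For (b), let $\F\in W$ be a filter that is non-meager in $W$. The models $W$ and $V[G][\Gamma]$ have the same reals, and every meager set is contained in a meager $F_\sigma$ set coded by a real. So $\F$ is non-meager in $V[G][\Gamma]$. Like every member of $W$, it is definable there from $\Gamma$, a real and ordinals. By Proposition \ref{key}, it has a Fubini sequence in $V[G][\Gamma]$. This sequence is coded by a real, so it belongs to $W$ and is a Fubini sequence for $\F$ in $W$.
\end{proof}

\end{document}
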